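# The Björner–Wachs polynomial under degeneration: extremality, rigidity in a single dimension, and Alexander duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodarzi proved that a graded algebra is sequentially Cohen–Macaulay if and only if its Björner–Wachs polynomial is preserved by the revlex generic initial ideal. We strengthen this in two ways. First, for an arbitrary graded module we determine the Björner–Wachs polynomials of all its sequentially Cohen–Macaulay degenerations; the generic initial module gives the least one. Second, we determine exactly when a single row of the polynomial, a single arithmetic degree, or a single local cohomology Hilbert function is preserved. We also settle the open problem recorded at the end of Goodarzi's paper: symmetric algebraic shifting does not commute with Alexander duality.

## 1. Introduction

All fields are infinite, and of any characteristic unless stated otherwise. Let $R=k[x_1,\dots,x_n]$ be standard graded, with graded maximal ideal $\mathfrak m$. Modules are finitely generated and graded, $H(M)$ is the Hilbert series, and $\operatorname{depth}0=\infty$. Inequalities between series are coefficientwise.

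Let $D_iM$ be the largest submodule of $M$ of dimension at most $i$, with $D_{-1}M=0$. Put
$$B_i(M;t)=(1-t)^iH(D_iM/D_{i-1}M),\qquad \mathrm{BW}(M)=\sum_{i\ge0}B_i(M;t)\,w^i .$$
We call $B_i$ the $i$-th *row* of the Björner–Wachs polynomial $\mathrm{BW}(M)$. The integer $a_i(M)=B_i(M;1)$ is the $i$-th arithmetic degree; set $a_{-1}=0$.

The module $M$ is *sequentially Cohen–Macaulay* (sCM) if every layer $D_iM/D_{i-1}M$ is zero or Cohen–Macaulay. For a free presentation $M=F/U$, write $\operatorname{gin}M=F/\operatorname{gin}(U)$, using the reverse lexicographic order with $x_1>\dots>x_n$.

### Previously known results

- Herzog and Sbarra [HS] proved that $M$ is sCM if and only if $H^j_{\mathfrak m}(M)$ and $H^j_{\mathfrak m}(\operatorname{gin}M)$ have the same Hilbert function for all $j$.
- Goodarzi's main theorem [G] says that $M=R/I$ is sCM if and only if $\mathrm{BW}(M)=\mathrm{BW}(\operatorname{gin}M)$. Simplicial versions are in [D] and [NRV].
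- The strongest refinement I know is due to Sbarra and Strazzanti [SS, §3], with a gap repaired in [CDSS, §3]. The layers of $R/I$ in **all** dimensions $j\ge i$ are zero or Cohen–Macaulay if and only if gin preserves **all** rows $j\ge i$. Equivalently, gin preserves the Hilbert functions of $H^j_{\mathfrak m}$ for all $j\ge i$. They observe that equality at one index does not propagate to higher indices.
- The total arithmetic degree $\sum a_i$ cannot decrease under gin [STV, NR]. Its preservation characterises the sCM property. This is in [NRV] for exterior shifting and, as I recall, in [LY] for modules.
- In a different direction, not pursued here, Caviglia and De Stefani extended [HS] to partial generic initial modules; see [CDSS, §4].

### New results

Write $M\rightsquigarrow M'$, and call $M'$ a *degeneration* of $M$, if $M'$ is obtained from $M$ by finitely many steps of these kinds:

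- a linear change of coordinates or an extension of the ground field;
- a *specialisation*: passing from the generic fibre to the special fibre of a finitely generated graded $V[x_1,\dots,x_n]$-module that is flat over a discrete valuation ring $V$.

Initial and generic initial modules for every term order are degenerations [E, §15.8]. Put
$$\Lambda=1-(1-t)w .$$

**Theorem A (classification).** *Let $M$ be any module. The Björner–Wachs polynomials of the sCM degenerations of $M$ are exactly those polynomials*
$$\mathrm{BW}(\operatorname{gin}M)+\Lambda\,p,\qquad p\in\mathbb N[t^{\pm1},w],$$
*that have nonnegative coefficients. Moreover, among all sCM degenerations of $M$, the module $\operatorname{gin}M$ simultaneously minimises every $a_i$ and the Hilbert functions of every $D_i$ and every $H^i_{\mathfrak m}$.*

The classification concerns degenerations as modules. For $M=R/I$, the necessary condition and the minimality apply in particular to degenerations that are algebras. We do not claim that every admissible $p$ is realised by an algebra. The minimality is modelled on Conca's theorem that revlex minimises Betti numbers among generic initial ideals [C]; see also [NRV].

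For a fixed $i$, consider the condition
$$(P_i)\qquad \operatorname{depth}(M/D_iM)>i .$$
A module is sCM exactly when it satisfies every $(P_i)$.

**Theorem B (rigidity in a single dimension).** *Let $M\rightsquigarrow M'$ with $M'$ sCM, and fix $i\ge0$.*

1. *One has $a_i(M')\ge a_i(M)$, with equality if and only if $H(D_iM')=H(D_iM)$. Equality implies that $M$ satisfies $(P_i)$. For $M'=\operatorname{gin}M$, equality is equivalent to $(P_i)$.*
2. *The following are equivalent:*
   - (a) *$a_j(M')=a_j(M)$ for $j=i-1$ and $j=i$;*
   - (b) *$B_i(M';t)=B_i(M;t)$;*
   - (c) *$B_i(M';t)\equiv B_i(M;t)\pmod{(1-t)^2}$;*
   - (d) *$H^i_{\mathfrak m}(M')$ and $H^i_{\mathfrak m}(M)$ have the same Hilbert function.*

   *If $i\ge2$, it suffices in* (d) *to have equality in all sufficiently negative degrees. For $M'=\operatorname{gin}M$, these conditions hold if and only if $M$ satisfies $(P_{i-1})$ and $(P_i)$.*

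Take $M'=\operatorname{gin}M$. Imposing Theorem B at every index gives the theorems of Goodarzi and Herzog–Sbarra, and imposing it at all indices $\ge i$ gives that of Sbarra–Strazzanti. It also gives the optimal form of Goodarzi's criterion in terms of rows.

**Corollary C.** *For a module $M$ of dimension $d$, the following are equivalent:*

1. *$M$ is sCM.*
2. *$B_i(M)=B_i(\operatorname{gin}M)$ for the even $i$ with $2\le i\le d$.*
3. *$\mathrm{BW}(M)$ and $\mathrm{BW}(\operatorname{gin}M)$ agree at one real point $(t,w)$ with $0<t\le1$, $w>0$ and $(1-t)w\ne1$.*

*More precisely, a set of rows detects the sCM property of $d$-dimensional modules if and only if it meets $\{i,i+1\}$ for every $1\le i<d$. The same holds for face rings. Thus the least number of rows needed is $\lfloor d/2\rfloor$.*

Finally, let $\Delta^s$ be the symmetric algebraic shifting of a simplicial complex $\Delta$, and $\Delta^*$ its Alexander dual. In [G, §7] it is called a challenging open problem to show that $(\Delta^s)^*=(\Delta^*)^s$. Goodarzi deduces from his main theorem that the two sides have the same graded Betti numbers when $\Delta$ is sCM. We show that this conclusion cannot be upgraded to equality of complexes, and that the hypothesis cannot be removed.

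**Theorem D.** *Let $\operatorname{char}k=0$, and let $\Gamma$ be the complete bipartite graph $K_{6,6}$, which is a Cohen–Macaulay complex. Then $(\Gamma^s)^*\ne(\Gamma^*)^s$. For $\Delta=\Gamma^*$, the face rings of $(\Delta^s)^*$ and $(\Delta^*)^s$ have different graded Betti numbers.*

## 2. Preliminaries

Suppose $h$ is a finite sum of Hilbert series of modules of dimension at most $j$. Let $e_j(h)$ be the value of $(1-t)^jh$ at $t=1$. It is nonnegative, and it is positive exactly when one of the modules has dimension $j$. Write $e_j(X)=e_j(H(X))$.

Put $\omega^jM=\operatorname{Ext}^{n-j}_R(M,R(-n))$, the graded dual of $H^j_{\mathfrak m}(M)$. It has dimension at most $j$. At a prime $\mathfrak p$ with $\dim R/\mathfrak p=j$, local duality shows that $(\omega^jM)_{\mathfrak p}$ has the same length as $H^0_{\mathfrak pR_{\mathfrak p}}(M_{\mathfrak p})=(D_jM)_{\mathfrak p}$. Hence
$$a_j(M)=e_j(D_jM)=e_j(\omega^jM).\tag{1}$$

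Apply the depth lemma to the sequences
$$0\to D_jM/D_{j-1}M\to M/D_{j-1}M\to M/D_jM\to0 .$$
It shows, as in [G], that the layers in all dimensions $j\ge i$ are zero or Cohen–Macaulay if and only if $(P_j)$ holds for all $j\ge i-1$. Condition $(P_j)$ is automatic for $j\le0$ and for $j\ge\dim M$.

Put $C_i(M)=(1-t)^iH(M/D_iM)$. If $H(M)=H(M')$, define the Laurent polynomials
$$q_i=q_i(M,M')=C_i(M)-C_i(M')=(1-t)^i\bigl(H(D_iM')-H(D_iM)\bigr).$$
They vanish for $i=-1$ and for $i\ge\dim M$. Directly from the definitions,
$$q_i(1)=a_i(M')-a_i(M),\qquad B_i(M')-B_i(M)=q_i-(1-t)q_{i-1},\tag{2}$$
and therefore
$$\mathrm{BW}(M')-\mathrm{BW}(M)=\Lambda\sum_{i\ge0}q_iw^i.\tag{3}$$

Degenerations preserve Hilbert series. Coordinate changes and field extensions preserve all the numerical invariants considered here, so only specialisations need attention in the proofs. For a specialisation, $\mathcal M$ denotes the flat module and $s$ a uniformiser of $V$.

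**Lemma 1.** *Let $D\subseteq M$ be a graded submodule.*

1. *If $M\rightsquigarrow M'$, there is $D'\subseteq M'$ with $D\rightsquigarrow D'$ and $M/D\rightsquigarrow M'/D'$.*
2. *$M\rightsquigarrow D\oplus M/D$.*

*Proof.* (1) For a specialisation, put $\mathcal D=\mathcal M\cap D$. Both $\mathcal D$ and $\mathcal M/\mathcal D$ are torsion-free over $V$, hence flat. Take $D'=\mathcal D/s\mathcal D$, and iterate along the chain of steps.

(2) Take $V=k[s]_{(s)}$ and $\mathcal M=D\otimes_kV+s(M\otimes_kV)$. Its generic fibre is $M\otimes_kk(s)$ and its special fibre is $D\oplus M/D$. ∎

## 3. Proof of Theorem A

Let $\ell_1,\dots,\ell_n$ be general linear forms. They form a filter-regular sequence on $M$: multiplication by $\ell_{i+1}$ on $M/(\ell_1,\dots,\ell_i)M$ has a kernel of finite length.

Let $M_{(i)}$ be the quotient of $M/(\ell_1,\dots,\ell_i)M$ by its largest submodule of finite length. By filter-regularity, the three series
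$$H(M_{(i)}),\qquad H\bigl(M/(\ell_1,\dots,\ell_i)M\bigr),\qquad(1-t)^iH(M)\tag{4}$$
differ from one another by Laurent polynomials.

For $0\le j\le n$ put $L_j=R/(x_1,\dots,x_{n-j})$, so that $\mathrm{BW}(L_j(-a))=t^aw^j$. Finite direct sums of such modules are sCM, and $\mathrm{BW}$ is additive on direct sums.

The next lemma is a form of the standard structure theory of revlex initial modules; compare [HS].

**Lemma 2.** *The module $G=\operatorname{gin}M$ is sCM, and $C_i(G)=H(M_{(i)})$ for $0\le i\le n$. Each layer $D_iG/D_{i-1}G$ has a finite filtration whose quotients are shifts of $L_i$.*

*Proof.* Use general coordinates, with $\ell_i=x_{n+1-i}$. The revlex order on $F$ satisfies
$$\operatorname{in}(U+x_nF)=\operatorname{in}(U)+x_nF,\qquad \operatorname{in}(U:x_n^\infty)=\operatorname{in}(U):x_n^\infty$$
for every graded submodule $U$ [E, Proposition 15.12].

Write $M_{(i)}=F/U_i$. Put $U_0^-=U$ and $U_i^-=U_{i-1}+\ell_iF$ for $i\ge1$. Then $U_i/U_i^-$ has finite length, $U_i=U_i^-:\ell_{i+1}^\infty$ for $i<n$, and $U_n=F$.

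Put $W_{-1}=\operatorname{in}U$, then $W_i=W_{i-1}:\ell_{i+1}^\infty$ for $0\le i<n$, and $W_n=F$. Both $W_{i-1}$ and $W_i$ are generated by monomials not involving $\ell_1,\dots,\ell_i$. Applying the two revlex identities successively in fewer variables gives
$$\operatorname{in}U_i^-=W_{i-1}+(\ell_1,\dots,\ell_i)F,\qquad \operatorname{in}U_i=W_i+(\ell_1,\dots,\ell_i)F .$$
Thus $W_i/W_{i-1}=Y_i\otimes_kk[\ell_1,\dots,\ell_i]$, where $Y_i$ is a $k[x_1,\dots,x_{n-i}]$-module with the Hilbert series of $U_i/U_i^-$. In particular $Y_i$ has finite length.

A graded composition series of $Y_i$ filters $W_i/W_{i-1}$ by shifts of $L_i$. So this quotient is zero or Cohen–Macaulay of dimension $i$. It follows that $D_iG=W_i/W_{-1}$ and that $G$ is sCM. Finally,
$$C_i(G)=(1-t)^iH(F/W_i)=H(F/\operatorname{in}U_i)=H(M_{(i)}).\qquad∎$$

**Lemma 3.** *If $M$ satisfies $(P_i)$, then $C_i(\operatorname{gin}M)=C_i(M)$.*

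*Proof.* Put $N=M/D_iM$. If $N=0$, both sides vanish. Otherwise $\ell_1,\dots,\ell_{i+1}$ is an $N$-regular sequence.

Put $\mathfrak l=(\ell_1,\dots,\ell_i)$. The kernel of $M/\mathfrak lM\to N/\mathfrak lN$ is a quotient of $D_iM/\mathfrak lD_iM$, so it has finite length. The target has positive depth. Hence $M_{(i)}=N/\mathfrak lN$, which has Hilbert series $(1-t)^iH(N)$. Now apply Lemma 2. ∎

**Lemma 4.** *If $M\rightsquigarrow M'$, then $C_i(\operatorname{gin}M)\ge C_i(\operatorname{gin}M')$ for $0\le i\le n$.*

*Proof.* It suffices to treat one specialisation. Choose linear forms with coefficients in $V$ that are general for both fibres. This is possible because $sV$ is infinite, so the lifts of a general choice over the residue field are Zariski dense over the fraction field.

Let $\mathcal X$ be the image of $\mathcal M$ in $M_{(i)}$. Its graded pieces are finite free $V$-modules spanning those of $M_{(i)}$. Hence $X=\mathcal X/s\mathcal X$ satisfies $H(X)=H(M_{(i)})$. There is a surjection
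$$M'/(\ell_1,\dots,\ell_i)M'\longrightarrow X .$$
By (4) and $H(M)=H(M')$, the Hilbert series of its kernel is a Laurent polynomial. So the kernel has finite length, and $M'_{(i)}$ is a quotient of $X$. Thus $H(M_{(i)})\ge H(M'_{(i)})$, and Lemma 2 finishes the proof. ∎

**Proof of Theorem A.** Put $G=\operatorname{gin}M$.

*Necessity.* Let $M'$ be an sCM degeneration of $M$, and put $p_i=q_i(G,M')$. Lemma 3 applied to $M'$, together with Lemma 4, gives
$$p_i=C_i(\operatorname{gin}M)-C_i(\operatorname{gin}M')\ge0 .$$
By (3), $\mathrm{BW}(M')=\mathrm{BW}(G)+\Lambda\sum p_iw^i$. The rows of $\mathrm{BW}(M')$ are $h$-polynomials of Cohen–Macaulay modules, so their coefficients are nonnegative.

*Minimality.* We have $a_i(M')-a_i(G)=p_i(1)\ge0$ and $H(D_iM')-H(D_iG)=p_i/(1-t)^i\ge0$.

For an sCM module $X$, the long exact sequences give $\omega^iX\cong\omega^i(D_iX/D_{i-1}X)$. The formula for the Hilbert series of a canonical module then gives $H(\omega^iX)=t^iB_i(X;t^{-1})/(1-t)^i$; compare [G, §6]. Therefore, by (2),
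$$H(\omega^iM')-H(\omega^iG)=\frac{t^ip_i(t^{-1})}{(1-t)^i}+\frac{t^{i-1}p_{i-1}(t^{-1})}{(1-t)^{i-1}}\ge0 .$$

*Sufficiency.* Let $p=\sum p_{a,j}t^aw^j\in\mathbb N[t^{\pm1},w]$, and suppose that $\Phi=\mathrm{BW}(G)+\Lambda p$ has nonnegative coefficients.

First, $p_{a,j}=0$ for $j\ge n$. Otherwise the leading coefficient of $\Phi$ as a polynomial in $w$ would be a nonzero multiple of $1-t$, and so would have a negative coefficient.

By Lemmas 2 and 1(2), $G$ degenerates to a direct sum of modules $L_j(-a)$ with the same Björner–Wachs polynomial as $G$. For $0\le j<n$ there is an exact sequence
$$0\to L_{j+1}(-a-1)\xrightarrow{\,x_{n-j}\,}L_{j+1}(-a)\to L_j(-a)\to0 .$$
By Lemma 1(2), we may therefore replace a summand $L_{j+1}(-a)$ by $L_{j+1}(-a-1)\oplus L_j(-a)$. Call this move $(a,j)$. It changes the polynomial by
$$t^{a+1}w^{j+1}+t^aw^j-t^aw^{j+1}=\Lambda\,t^aw^j .$$

Perform move $(a,j)$ exactly $p_{a,j}$ times, in order of decreasing $j$ and, for fixed $j$, of increasing $a$. We check that the required summands are available. Copies of $L_{j+1}(-a)$ are consumed only by move $(a,j)$. They are created only by moves $(a-1,j)$ and $(a,j+1)$, which both come earlier. So when move $(a,j)$ is due, the number of copies equals $p_{a,j}$ plus the coefficient of $t^aw^{j+1}$ in $\Phi$. This is at least $p_{a,j}$.

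The result is an sCM degeneration of $M$ with polynomial $\Phi$. ∎

## 4. Proof of Theorem B

We use consecutive cancellation for local cohomology. For initial ideals this is in [SS, §1.2]. We include a proof for general degenerations.

**Lemma 5.** *Let $M\rightsquigarrow M'$. Define series $\varepsilon_j=\varepsilon_j(M,M')$ recursively by $\varepsilon_{-1}=0$ and*
$$H(\omega^jM')-H(\omega^jM)=\varepsilon_j+\varepsilon_{j-1}\qquad(j\ge0).\tag{5}$$
*Then $\varepsilon_j$ is a finite sum of Hilbert series of modules of dimension at most $j$. In particular $\varepsilon_j\ge0$. Moreover,*
$$a_j(M')-a_j(M)=e_j(\varepsilon_j),\qquad \varepsilon_j\le H(\omega^{j+1}M').\tag{6}$$

*Proof.* The $\varepsilon_j$ are additive along a chain of steps, so for the first assertion consider one specialisation. Put $T=V[x_1,\dots,x_n]$ and $\mathcal E^j=\operatorname{Ext}_T^{n-j}(\mathcal M,T(-n))$. Since $s$ is regular on $T$ and on $\mathcal M$, there are exact sequences
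$$0\to\mathcal E^j/s\mathcal E^j\to\omega^jM'\to(0:_{\mathcal E^{j-1}}s)\to0 .$$
Each graded piece of $\mathcal E^j$ is a finitely generated $V$-module, and the generic fibre of $\mathcal E^j$ is $\omega^jM$. Hence
$$H(\mathcal E^j/s\mathcal E^j)=H(\omega^jM)+H(0:_{\mathcal E^j}s).$$
In particular $H(0:_{\mathcal E^j}s)\le H(\omega^jM')$. So $0:_{\mathcal E^j}s$ has dimension at most $j$, and it vanishes for $j<0$. Comparing with (5) gives $\varepsilon_j=H(0:_{\mathcal E^j}s)$.

For the equality in (6), apply $e_j$ to (5) and use (1). The inequality follows from (5) at index $j+1$. ∎

**Proof of part 1.** Put $D=D_iM$ and $N=M/D$. By Lemma 1(1) there is $D'\subseteq M'$ with $D\rightsquigarrow D'$ and $N\rightsquigarrow N':=M'/D'$.

Since $\dim D'\le i$, we have $D'\subseteq D_iM'$. Put $Q=D_iM'/D'$. Then
$$H(Q)=H(D_iM')-H(D_iM),\qquad e_i(Q)=a_i(M')-a_i(M),\tag{7}$$
and there is an exact sequence
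$$0\to Q\to N'\to M'/D_iM'\to0 .$$

*Claim: either $Q=0$ or $\dim Q=i$.*

Suppose that $Q\ne0$ and $j=\dim Q<i$. Since $Q\subseteq D_jN'$, we have $a_j(N')>0$. On the other hand $a_j(N)=0$, because $N$ has no nonzero submodule of dimension at most $i$. By (6), $\varepsilon_j(N,N')\ne0$, and hence $\omega^{j+1}N'\ne0$.

Now consider the exact sequence
$$\omega^{j+1}(M'/D_iM')\to\omega^{j+1}N'\to\omega^{j+1}Q .$$
The left term vanishes because $M'$ satisfies $(P_i)$ and $j+1\le i$. The right term vanishes because $\dim Q=j$. This contradiction proves the claim.

By (7) and the claim, $a_i(M')\ge a_i(M)$, with equality exactly when $Q=0$, that is, when $H(D_iM')=H(D_iM)$.

Suppose equality holds. Then $N'=M'/D_iM'$, so $\omega^jN'=0$ for $j\le i$. Lemma 5 gives $\omega^jN=0$ for $j\le i$, which is $(P_i)$ for $M$.

Conversely, if $M$ satisfies $(P_i)$ and $M'=\operatorname{gin}M$, then $q_i(M,M')=0$ by Lemma 3. Equality follows from (2). ∎

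**Proof of part 2.** We first show that, for every $i\ge0$,
$$a_i(M')=a_i(M)\iff q_i(M,M')=0\iff\varepsilon_i(M,M')=0.\tag{8}$$
The first equivalence is part 1. If $\varepsilon_i=0$, then the arithmetic degrees agree by (6).

Suppose conversely that they agree, and keep the notation of part 1. We saw that $\omega^jN=\omega^jN'=0$ for $j\le i$. The exact sequence
$$\omega^jN\to\omega^jM\to\omega^jD\to\omega^{j-1}N$$
gives $\omega^jM\cong\omega^jD$ for $j\le i$. Likewise $\omega^jM'\cong\omega^jD'$ for $j\le i$. By (5) and (6),
$$0\le\varepsilon_i(M,M')=\varepsilon_i(D,D')\le H(\omega^{i+1}D')=0 .$$
This proves (8). Its three conditions hold trivially for $i=-1$.

By (8) and (2), (a) implies (b), and (b) clearly implies (c). Assume (c), so that $(1-t)^2$ divides $q_i-(1-t)q_{i-1}$. Setting $t=1$ gives $q_i(1)=0$, and so $q_i=0$ by (8). Then $1-t$ divides $q_{i-1}$, so $q_{i-1}(1)=0$. This is (a).

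By local duality, (d) says that $\varepsilon_i+\varepsilon_{i-1}=0$. Both series are nonnegative, so (d) is equivalent to (a) by (8).

Suppose $i\ge2$ and (d) holds in all sufficiently negative degrees. Then $\varepsilon_i$ and $\varepsilon_{i-1}$ are Laurent polynomials. Thus $e_i(\varepsilon_i)=e_{i-1}(\varepsilon_{i-1})=0$, and (a) follows from (6).

The assertion about $\operatorname{gin}M$ follows from part 1. ∎

## 5. Proof of Corollary C

Let $Z(M)\subseteq\{1,\dots,d-1\}$ be the set of $i$ for which $(P_i)$ fails. Then $M$ is sCM exactly when $Z(M)=\emptyset$. Theorem B gives
$$\{i:B_i(M)\ne B_i(\operatorname{gin}M)\}=Z(M)\cup(Z(M)+1).\tag{9}$$
So any set of rows meeting every pair $\{i,i+1\}$ with $1\le i<d$ detects the sCM property. In particular, conditions 1 and 2 are equivalent.

Put $q_i=q_i(M,\operatorname{gin}M)$. If $i\notin Z(M)$, then $q_i=0$. If $i\in Z(M)$, then $q_i=(1-t)^iH(Q)$ for a module $Q$ of dimension exactly $i$, so $q_i(t)>0$ for $0<t\le1$. By (3), conditions 1 and 3 are equivalent.

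For optimality, we show that **every** subset $Z\subseteq\{1,\dots,d-1\}$ is $Z(k[\Delta])$ for a face ring of dimension $d$. Let $\Delta$ have as facets $\{1,\dots,d\}$ and the sets
$$F_i=\{1,\dots,i-1\}\cup\{u_i,v_i\}\qquad(i\in Z),$$
where the $u_i,v_i$ are distinct new vertices.

Let $\Delta_j$ be generated by $\{1,\dots,d\}$ and the $F_i$ with $i\ge j$. For $j<d$, primary decomposition gives $k[\Delta]/D_jk[\Delta]=k[\Delta_j]$. We claim that
$$\operatorname{depth}k[\Delta_j]=\min\bigl(\{i\in Z:i\ge j\}\cup\{d\}\bigr).$$
Use descending induction from $j=d$. If $j\notin Z$, then $\Delta_j=\Delta_{j+1}$. If $j\in Z$, there is an exact sequence
$$0\to k[\Delta_j]\to k[\Delta_{j+1}]\oplus k[x_v:v\in F_j]\to k[x_1,\dots,x_{j-1}]\to0 .$$
The middle term has depth $j+1$ and the right term has depth $j-1$. So the left term has depth $j$, as claimed.

Thus $Z(k[\Delta])=Z$. Taking $Z=\{i\}$ in (9) gives a non-sCM face ring for which only rows $i$ and $i+1$ change. So every detecting set meets $\{i,i+1\}$. ∎

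## 6. Proof of Theorem D

Let $\operatorname{char}k=0$. For a complex $\Delta$ on $[n]$, the Alexander dual is $\Delta^*=\{S\subseteq[n]:[n]\setminus S\notin\Delta\}$. Define an injective, degree-preserving map on monomials by
$$\sigma(x_{i_1}x_{i_2}\cdots x_{i_r})=x_{i_1}x_{i_2+1}\cdots x_{i_r+r-1}\qquad(i_1\le\dots\le i_r).$$
The Stanley–Reisner ideal $I_{\Delta^s}$ is generated by the monomials $\sigma(u)$, where $u$ runs over the minimal generators of $\operatorname{gin}(I_\Delta)$. The complex $\Delta^s$ is shifted and has the same $f$-vector as $\Delta$ [HH, §11.2].

The choice of $K_{6,6}$ was suggested by Whiteley's observation that this graph separates the four-dimensional rigidity matroid from the corresponding cofactor matroid [W]. The proof uses no rigidity theory.

**Lemma 6.** *Take two families of six general lines in $\mathbb P^2$. No nonzero sextic vanishes at all 30 points where two lines of the same family meet.*

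*Proof.* The assertion says that a $30\times28$ evaluation matrix has rank 28. Its entries are polynomials in the coefficients of the lines, so one example suffices.

In affine coordinates, take the first family to be the six lines in the table below. Take the second family to be
$$y=cx-c^2,\qquad c\in\{\pm1,\pm2,\pm3\},$$
whose intersection points are $(c+c',cc')$ for $c\ne c'$. Write $\infty_v$ and $\infty_h$ for the vertical and horizontal points at infinity.

| $r$ | Line | Intersections with later lines of the first family | Intersection points of the second family |
|---|---|---|---|
| 1 | $x=1$ | $\infty_v,\ (1,2),\ (1,3),\ (1,-\frac72),\ (1,\frac25)$ | $(1,-2),\ (1,-6)$ |
| 2 | $x=-1$ | $(-1,2),\ (-1,3),\ (-1,-\frac92),\ (-1,-\frac{12}5)$ | $(-1,-2),\ (-1,-6)$ |
| 3 | $y=2$ | $\infty_h,\ (12,2),\ (\frac{15}7,2)$ | $(3,2),\ (-3,2)$ |
| 4 | $y=3$ | $(14,3),\ (\frac{20}7,3)$ | $(4,3),\ (-4,3)$ |
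| 5 | $x-2y=8$ | $(-\frac{10}3,-\frac{17}3)$ | $(0,-4),\ (2,-3)$ |
| 6 | $7x-5y=5$ | none | $(0,-1),\ (5,6)$ |

Row $r$ lists $8-r$ distinct points on line $r$, none of which lies on an earlier line.

Suppose a sextic vanishes at all 30 points. After division by the equations of the first $r-1$ lines, it has degree $7-r$ and vanishes at the $8-r$ points of row $r$. So it is divisible by the equation of line $r$ too. Inductively, the sextic is a scalar multiple of the product of the six equations.

The intersection point $(0,-9)$ of the second family lies on none of these six lines. Hence the scalar is zero. ∎

Let $\Gamma=K_{6,6}$ have parts $\{1,\dots,6\}$ and $\{7,\dots,12\}$, and put $\Gamma^\dagger=((\Gamma^*)^s)^*$. Let $g$ be a general linear change of coordinates of $k[x_1,\dots,x_{12}]$.

**Step 1: $\Gamma^s$ has an edge contained in $[8]$.**

The ideal $I_\Gamma$ is generated by the $x_ux_v$ with $u\ne v$ in the same part. Apply $g$ and set $x_8=\dots=x_{12}=0$. The variables of the two parts then span hyperplanes $W_1,W_2$ in the seven-dimensional space of linear forms.

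The image of $(gI_\Gamma)_2$ lies in $\operatorname{Sym}^2W_1+\operatorname{Sym}^2W_2$. Since $\dim(W_1\cap W_2)\ge5$, this sum has dimension at most
$$21+21-15=27 .$$
There are 28 quadratic monomials in $x_1,\dots,x_7$. If all were initial monomials of elements of $gI_\Gamma$, the images of these elements would be linearly independent, which is impossible.

So some $x_ax_b$ with $a\le b\le7$ is not in $\operatorname{gin}(I_\Gamma)$. This ideal contains no linear forms, so $x_ax_{b+1}\notin I_{\Gamma^s}$. Thus $\{a,b+1\}\subseteq[8]$ is an edge of $\Gamma^s$.

**Step 2: $\Gamma^\dagger$ has no edge contained in $[8]$.**

The ideal $J=I_{\Gamma^*}$ is generated in degree 10 by the monomials $\prod_{v\notin e}x_v$, where $e$ runs over the edges of $\Gamma$. For $a<b$ we have
$$\sigma\bigl(x_1^{a-1}x_2^{b-a-1}x_3^{12-b}\bigr)=\prod_{v\ne a,b}x_v .$$
Since $J$ is zero in degrees below 10, it follows that
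$$\{a,b\}\in\Gamma^\dagger\iff x_1^{a-1}x_2^{b-a-1}x_3^{12-b}\in\operatorname{gin}(J).$$

Suppose this holds with $b\le8$, and choose $f\in(gJ)_{10}$ with that initial monomial. Let $\bar f$ be obtained from $f$ by setting $x_4=\dots=x_{12}=0$. Then $\bar f\ne0$. By the definition of revlex, $x_3^4$ divides $\bar f$.

Let $\lambda_v\in k[x_1,x_2,x_3]$ be the image of $g(x_v)$. These are twelve general linear forms, and $\bar f$ is a linear combination of the products $\prod_{v\notin e}\lambda_v$. If $u\ne v$ lie in the same part, then $\{u,v\}$ is not an edge, so each product contains $\lambda_u$ or $\lambda_v$. Hence $\bar f$ vanishes at the 30 points of Lemma 6.

For general $g$, none of these points lies on the line $x_3=0$. So $\bar f/x_3^4$ is a nonzero sextic through all of them, contradicting Lemma 6.

**Step 3: conclusion.**

Steps 1 and 2 give $\Gamma^s\ne\Gamma^\dagger$. Taking Alexander duals gives $(\Gamma^s)^*\ne(\Gamma^*)^s$.

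For $\Delta=\Gamma^*$ we have $(\Delta^*)^s=\Gamma^s$ and $(\Delta^s)^*=\Gamma^\dagger$. The Alexander dual of a shifted complex is shifted, so both complexes are shifted. Both have the $f$-vector of $\Gamma$. Their Stanley–Reisner ideals are therefore squarefree strongly stable and contain no linear forms.

For such an ideal $I$, the Aramova–Herzog–Hibi formula [HH, §7.4] gives
$$\sum_r\beta_{r,r+2}(I)\,z^r=\sum_{\substack{a<b\\ x_ax_b\in I}}(1+z)^{b-2}.$$
The powers of $1+z$ are linearly independent, so the graded Betti numbers determine the number of non-edges contained in $[8]$. This number is 28 for $\Gamma^\dagger$ and at most 27 for $\Gamma^s$. Hence the graded Betti numbers differ. ∎

## References

- **[C]** A. Conca, *Koszul homology and extremal properties of Gin and Lex*, Trans. Amer. Math. Soc. 356 (2004).
- **[CDSS]** G. Caviglia, A. De Stefani, E. Sbarra, F. Strazzanti, *On the notion of sequentially Cohen–Macaulay modules*, arXiv:2304.06609.
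- **[D]** A. Duval, *Algebraic shifting and sequentially Cohen–Macaulay simplicial complexes*, Electron. J. Combin. 3 (1996).
- **[E]** D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- **[G]** A. Goodarzi, *Dimension filtration, sequential Cohen–Macaulayness and a new polynomial invariant of graded algebras*, arXiv:1504.04328.
- **[HH]** J. Herzog, T. Hibi, *Monomial Ideals*, Springer, 2011.
- **[HS]** J. Herzog, E. Sbarra, *Sequentially Cohen–Macaulay modules and local cohomology*, arXiv:math/0101082.
- **[LY]** Lu and Yu, *Bounds for arithmetic degrees*, Comm. Algebra. (Cited from memory, for attribution only.)
- **[NR]** U. Nagel, T. Römer, *Extended degree functions and monomial modules*, Trans. Amer. Math. Soc. 358 (2006), 3571–3589.
- **[NRV]** U. Nagel, T. Römer, N. P. Vinai, *Algebraic shifting and exterior and symmetric algebra methods*, arXiv:math/0512521.
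- **[SS]** E. Sbarra, F. Strazzanti, *A rigidity property of local cohomology modules*, arXiv:1511.02755.
- **[STV]** B. Sturmfels, N. V. Trung, W. Vogel, *Bounds on degrees of projective schemes*, Math. Ann. 302 (1995).
- **[W]** W. Whiteley, *Some matroids from discrete applied geometry*, Contemp. Math. 197 (1996).
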